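\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cF}{\mathcal F}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Locally Lipschitz BSDE driven by a martingale\\ with H\"older volatility\\{\Large bounded $Z$ without Malliavin differentiability}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a uniformly elliptic diffusion martingale whose volatility is only H\"older continuous, with any exponent $\alpha\in(0,1]$. Such an $M$ need not be a functional of its driving Brownian motion. We prove that a Lipschitz BSDE driven by $M$ nevertheless has a bounded $Z$ when its data are Lipschitz in the path of $M$. This is new even for the zero driver. It gives well-posedness on short horizons for systems with arbitrary locally Lipschitz drivers. For scalar equations it gives well-posedness on every horizon up to the growth $|z|^{2+\alpha}$, and this exponent is sharp. If the volatility is merely continuous, the bound fails. The proof rests on a non-adapted integration by parts along the dyadic bridges of $M$. We close with an application to portfolio selection.
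\end{abstract}

\section{Introduction}

Let $M$ be the $n$-dimensional continuous martingale that solves $dM_t=\sigma(t,M_t)dW_t$, $M_0=0$, in the weak sense. Consider the $d$-dimensional backward stochastic differential equation (BSDE)
\begin{equation}\label{bsde}
Y_t=\xi(M_{[0,T]})+\int_t^T f(s,M_s,M_{[0,s]},Y_s,Z_s)\,ds-\int_t^TZ_s\,dM_s ,
\end{equation}
where $M_{[0,s]}$ is the path stopped at $s$. The data $\xi$ and $f$ are Lipschitz in the path for the supremum norm. We ask whether $Z$ is bounded. For $f=0$, this asks whether every Lipschitz claim can be hedged with a bounded position. For locally Lipschitz $f$, such a bound is what allows one to truncate the driver and solve the equation.

Pardoux and Peng (1990, \cite{PP}) solved BSDEs with Lipschitz drivers, and El Karoui and Huang (1997, \cite{EH}) treated general driving martingales. Kobylanski (2000, \cite{Ko}) reached quadratic growth for $d=1$. Without regularity of $\xi$, the equation is ill-posed for superquadratic drivers, by Delbaen et al.\ (2011, \cite{DHB}), and for quadratic systems, by Frei and dos Reis (2011, \cite{FR}).

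With regular data one can go further by estimating $Z$. Ma and Zhang (2002, \cite{MZ}) did this for Lipschitz path functionals. For locally Lipschitz drivers, see Richou (2012, \cite{Ri}), Cheridito and Nam (2014, \cite{CN}), Kupper et al.\ (2019, \cite{KLT}) and Geiss et al.\ (2025, \cite{GLRS}). These arguments differentiate the forward flow or use Malliavin calculus, and they need a Lipschitz forward equation. For scalar forward equations with H\"older volatility, Geiss and Zhou (2024, \cite{GZ}) obtain fractional regularity.

Nam (2016, \cite{Nam}) proposed to remove Malliavin differentiability by shifting the path of $M$ itself. Theorems 5.1 and 5.8 of that preprint assert that $Z$ is bounded for any continuous martingale with bounded bracket and the representation property, and, when $d=1$, for any growth in $z$. The argument requires that a shift of the path leave the law of its future increments unchanged. This fails when $\sigma$ depends on the state, and we will see that both statements are false in that generality. The questions behind them remain:
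\begin{itemize}
\item Is $Z$ bounded for a natural class of martingales that are not Malliavin differentiable?
\item For such martingales, which growth in $z$ allows global well-posedness?
\end{itemize}

We answer these questions when $\sigma$ is uniformly elliptic and H\"older continuous of any order $\alpha\in(0,1]$. For $\alpha<1/2$, the forward equation may have no strong solution even when $n=1$; see Barlow (1982, \cite{Ba}). Our main result, Theorem \ref{main}, is that $Z$ is bounded for every Lipschitz driver, in all dimensions $n$ and $d$. In particular, the law of the whole path is Lipschitz in the starting point for the Wasserstein distance (Corollary \ref{wass}). Systems with arbitrary locally Lipschitz drivers are then well-posed for small $T$ (Theorem \ref{small}). Scalar equations with bounded $\xi$ are well-posed for every $T$ up to the growth $|z|^{2+\alpha}$ (Theorem \ref{scalar}). No larger exponent is possible (Proposition \ref{explode}), and H\"older continuity cannot be weakened to continuity (Proposition \ref{cont}). We do not determine the critical modulus of continuity between the two.

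For a claim that depends on $l$ values of $M$, parabolic estimates bound $Z$, but iterating them gives a constant that grows with $l$. To remove this dependence we give up adaptedness. We move one point of the path and let the displacement spread through the bridges of $M$, one dyadic level at a time. Level $j$ enlarges the displacement by a factor $1+O(2^{-j\alpha/4})$, so the total enlargement is finite. For this, bridges must be differentiable in their terminal point. The transition density is only H\"older continuous in that variable, but its rough part cancels in the bridge. Non-adapted transports do not pass through a nonlinear BSDE. We therefore use them only on blocks with fixed endpoints, and write $Z_t$ as a telescoping sum over blocks shrinking to $t$. Each block is charged to a different part of the path, and the Lipschitz constant of the data pays for all of them together.

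Several ingredients have precedents. Dyadic conditioning goes back to Koml\'os et al.\ (1975, \cite{KMT}). Alfonsi et al.\ (2014, \cite{AJK}) used bridges for pathwise transport bounds with smooth scalar coefficients. Ratios of adjoint solutions were studied by Bauman (1984, \cite{Bau}). Lemma \ref{dipole} is a parabolic, quantitative relative of the gain of regularity on nodal sets found by Leit\~ao et al.\ (2020, \cite{LPS}) and Choi et al.\ (2024, \cite{CDKK}). For Markovian data, $2+\alpha$ is the familiar limit of the method of Ishii and Lions (1990, \cite{IL}); see Barles (1991, \cite{Bar}).

Section \ref{s:pre} fixes the setting. Section \ref{s:bridge} studies a single bridge, and Section \ref{s:ibp} proves the integration by parts inequality. Section \ref{s:bsde} contains the results on BSDEs and the two counterexamples. Section \ref{s:app} treats portfolio selection.

\section{Preliminaries}\label{s:pre}

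\noindent{\bf The driving martingale}

\smallskip
Let $\sigma:[0,T]\times\R^n\to\R^{n\times n}$ and $a=\sigma\sigma^*$. Except in Section \ref{s:cont}, we assume:
\begin{itemize}
\item[(H)] $\Lambda^{-1}I\le a\le\Lambda I$ and $|\sigma(t,x)-\sigma(s,y)|\le\Lambda(|t-s|^{1/2}+|x-y|)^\alpha$, for some $\Lambda\ge1$ and $\alpha\in(0,1]$.
\end{itemize}
The martingale problem for $a$ is well-posed, and its solution depends continuously on $a$ \cite{SV}. Let $\bbP_{t,x}$ be the solution started at $(t,x)$, and put $\bbP=\bbP_{0,0}$. It is Markov, with a positive continuous transition density $p(s,x;t,y)$. We use the augmented filtration $(\cF_t)$ of $M$ and write $\E_t=\E[\,\cdot\,|\cF_t]$. By uniqueness in law, $M$ has the martingale representation property in this filtration. So does the Brownian motion $W=\int\sigma^{-1}dM$.

\bigskip
\noindent{\bf BSDE and its solution}

\smallskip
The maps $\xi$ and $f$ are Borel and $\R^d$-valued. A solution of \eqref{bsde} is an adapted pair with $Y$ continuous, $Z$ predictable and $\R^{d\times n}$-valued, and $\E\sup|Y|^2+\E\int_0^T|Z|^2dt<\infty$. Bounds on $Z$ are meant $dt\otimes d\bbP$-a.e. We use two conditions, required for all values of the arguments.
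\begin{itemize}
\item[(P)] For some $D>0$, we have $|f(t,x,\gamma,y,0)|\le D$ and
\[
|\xi(\gamma)-\xi(\gamma')|+|f(t,x,\gamma,y,z)-f(t,x,\gamma',y,z)|\le D\|\gamma-\gamma'\|_\infty .
\]
\item[(Lip)] $|f(t,x,\gamma,y,z)-f(t,x,\gamma,y',z')|\le C_y|y-y'|+C_z|z-z'|$.
\end{itemize}
Under (P) and (Lip), there is a unique solution, and it is stable in $L^2$ under perturbation of the data \cite{EH,EPQ}. The equation of \cite{Nam}, with driver $f_0(t,M_{[0,t]},Y,Zm)\,d\tr[M,M]$, is the case
\begin{equation}\label{namform}
f(t,x,\gamma,y,z)=\tr a(t,x)\,f_0\big(t,\gamma,y,z\,m(t,x)\big),\qquad m=\sigma/\sqrt{\tr a}.
\end{equation}
Unless we say otherwise, $c$ and $C$ are positive constants that depend only on $n,d,\alpha,\Lambda$.

\section{Properties of the Bridges}\label{s:bridge}

In this section the time interval is $[0,1]$. The matrix $a$ is smooth with bounded derivatives, and
\begin{equation}\label{near}
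|a-I|\le\eta,\qquad |a(t,x)-a(s,y)|\le\ve(|t-s|^{1/2}+|x-y|)^\alpha .
\end{equation}
The number $\eta\le1/10$ will be fixed in Lemma \ref{bridge}, and $\ve\le\ve_0(n,\alpha,\eta)$ is small. Constants $C$ may depend on $\eta$, but never on the derivatives of $a$.

Let $g_b(\tau,\cdot)$ be the centered Gaussian density with covariance $\tau b$. The matrix $b$ is held fixed whenever $g_b$ is differentiated in space. Put
\[
G_k(\tau,z)=\tau^{-n/2}\exp\big(-(1-k\eta)|z|^2/2\tau\big).
\]
For $|b-I|\le\eta$ we have $g_b\ge cG_{-2}$, and the space derivatives of order $j\le3$ are bounded by $C\tau^{-j/2}G_2$. The parametrix construction \cite[Chapter 1]{Fr} gives, for $\tau=t-s$ and $j=0,1$,
\begin{equation}\label{param}
\big|\nabla_x^j\big[p(s,x;t,y)-g_{a(t,y)}(\tau,y-x)\big]\big|\le C\ve\,\tau^{(\alpha-j)/2}G_2(\tau,y-x).
\end{equation}
Indeed, the parametrix kernel $\frac12(a(s,x)-a(t,y)):D^2g_{a(t,y)}$ is bounded by $C\ve\tau^{\alpha/2-1}G_2$, and $G_2$ is a constant multiple of a heat kernel.

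No such bound holds for $\nabla_yp$. We show that the obstruction is a factor that does not depend on $(s,x)$. Let $\varrho(t,y)=\int p(0,x;t,y)\,dx$, so that $|\varrho-1|\le C\ve$ by \eqref{param}. Put $\ell(y)=\nabla\log\varrho(1,y)$.

\begin{lemma}\label{dipole}
For $0\le s\le2/3$ and all $x,y$,
\[
\big|(\nabla_y-\ell(y))\,p(s,x;1,y)-(\nabla g_{a(1,y)})(1-s,y-x)\big|\le C\ve\,G_3(1-s,y-x).
\]
\end{lemma}

\begin{proof}
We may take $y=0$. Fix $(s,x)$, and put $b=a(1,0)$, $\bar G=G_3(1-s,x)$ and
\[
w(\tau,z)=p(s,x;1-\tau,z)-\frac{p(s,x;1,0)}{\varrho(1,0)}\,\varrho(1-\tau,z).
\]
This is a smooth solution of the forward Kolmogorov equation in the variables $(1-\tau,z)$. It satisfies $w(0,0)=0$ and $\nabla w(0,0)=(\nabla_y-\ell)p(s,x;1,0)$. Since $|z-x|^2\ge(1-\eta)|x|^2-|z|^2/\eta$, there is $B=B(\eta)$ such that
\begin{equation}\label{crude}
G_2(1-s-\tau,z-x)+|w(\tau,z)|\le C\bar G e^{B|z|^2},\qquad \tau\le1/6 .
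\end{equation}
Fix $\delta\le1/6$ with $B\delta\le1/32$.

\emph{Step 1: almost linear decay.} Let $\beta=1-\alpha/2$ and $r=\sqrt\tau+|z|$. Let $S$ be the supremum of $|w|\,r^{-\beta}e^{-B|z|^2}$ over $\tau\le\delta$, $r>0$. It is finite because $w$ is smooth and vanishes at the origin. We claim that $S\le C\bar G$.

Let $K\ge2$. Where $Kr>\sqrt\delta$, the quotient is at most $CK^\beta\bar G$ by \eqref{crude}. Elsewhere, put $\tau'=(Kr)^2$. The Chapman--Kolmogorov equation and $w(0,0)=0$ give
\[
w(\tau,z)=\int w(\tau',z')\big[p(1-\tau',z';1-\tau,z)-p(1-\tau',z';1,0)\big]dz' .
\]
We have $|z|\le\sqrt{\tau'}/K$ and $\tau\le\tau'/K^2$. By \eqref{param}, the bracket is therefore at most $C(K^{-1}+\ve)\,\tau'^{-n/2}e^{-|z'|^2/4\tau'}$ in absolute value. As $B\tau'\le1/32$, we obtain
\[
|w(\tau,z)|\le C(K^{-1}+\ve)K^\beta S\,r^\beta .
\]
Choose $K$ and then $\ve_0$ so that $C(K^{-1}+\ve)K^\beta\le1/2$. Then $S\le\max(S/2,C\bar G)$, and the claim follows.

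\emph{Step 2: the gradient.} Let $h(\tau,z)=(\nabla g_b)(\tau,-z)$. The integral $\int wh\,dz$ tends to $\nabla w(0,0)$ as $\tau\downarrow0$. By the forward equation,
\[
\frac{d}{d\tau}\int wh\,dz=-\frac12\int w\,\big(a(1-\tau,z)-b\big):D^2h\,dz .
\]
By Step 1, the right side is bounded by $C\ve\bar G\,\tau^{(\alpha+\beta-3)/2}=C\ve\bar G\,\tau^{\alpha/4-1}$, which is integrable. Hence
\[
\nabla w(0,0)=\int w(\delta,z)h(\delta,z)\,dz+O(\ve\bar G).
\]
By \eqref{near}, \eqref{param} and \eqref{crude},
\[
w(\delta,z)=g_b(1-s-\delta,z-x)-\text{const}+O\big(\ve\bar G(1+|z|)e^{B|z|^2}\big).
\]
The constant integrates to zero against $h$, and the first term gives $(\nabla g_b)(1-s,-x)$.
\end{proof}

For $\theta\in[1/3,2/3]$, the bridge from $(0,x)$ to $(1,y)$ has at time $\theta$ the density
\[
\pi(z)=\frac{p(0,x;\theta,z)\,p(\theta,z;1,y)}{p(0,x;1,y)} .
\]
Write $\bar z=(1-\theta)x+\theta y$. For $v=(v_0,v_1)$ with $|v_0|,|v_1|\le1$, write $\partial_v=v_0\cdot\nabla_x+v_1\cdot\nabla_y$.

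\begin{lemma}\label{bridge}
One can fix $\eta$ and $\ve_0$, depending only on $n$ and $\alpha$, so that the following holds. There is a function $\mathcal R(x,y)\ge0$ with $\int\mathcal R(x,y)p(0,x;1,y)\,dy\le C\ve^{4/\alpha}$ for all $x$, such that for every bounded $\phi\in W^{1,1}_{\rm loc}(\R^n)$,
\begin{align}
\Big|\int\phi\,\partial_v\pi\,dz\Big|&\le(1+C\sqrt\ve)\int|\nabla\phi|\,\pi\,dz+\mathcal R\|\phi\|_\infty,\label{br1}\\
\Big|\int\phi\,(z-\bar z)\,\pi\,dz\Big|&\le C\int|\nabla\phi|\,\pi\,dz+C\sqrt\ve\int|\phi||z-\bar z|\,\pi\,dz+\mathcal R\|\phi\|_\infty .\label{br2}
\end{align}
\end{lemma}

\begin{proof}
Let $R^2=\eta^{-1/2}\log(1/\ve)$. Below we meet finitely many factors $R^ke^{k\eta R^2}$, with absolute constants $k$. Since $e^{k\eta R^2}=\ve^{-k\sqrt\eta}$, we can fix $\eta$ so small that all these factors are at most $C\ve^{-1/4}$ and that $e^{-R^2/4}\le\ve^{1+4/\alpha}$.

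Let $P$ and $p$ denote the numerator and the denominator of $\pi$. Put $\partial_v^*=\partial_v-v_1\cdot\ell(y)$. The terms containing $\ell$ cancel in the quotient, so that
\begin{equation}\label{cancel}
\partial_v\pi=(\partial_v^*P-\pi\,\partial_v^*p)/p .
\end{equation}
By \eqref{param} and Lemma \ref{dipole},
\begin{equation}\label{envelope}
p\,|\partial_v\pi|\le CG_3(\theta,z-x)G_3(1-\theta,y-z)+C\pi\,G_3(1,y-x).
\end{equation}
For $|y-x|>R$, take $\mathcal R=\int(\sup_v|\partial_v\pi|+|z-\bar z|\pi)\,dz$. Both inequalities are then trivial. By \eqref{envelope} and \eqref{param}, the integral of $\mathcal Rp$ over these $y$ is at most $Ce^{-R^2/4}$.

Now let $|y-x|\le R$ and $b=a(1,y)$. Let $\pi^0$ be the Gaussian density with mean $\bar z$ and covariance $\theta(1-\theta)b$. It is the quotient defining $\pi$ with $g_b$ in place of the transition density; we keep $b$ fixed in $\partial_v\pi^0$. By \eqref{param}, $p\ge g_b(1,y-x)/2$. We have
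\[
\frac{|z-x|^2}{\theta}+\frac{|y-z|^2}{1-\theta}=|y-x|^2+\frac{|z-\bar z|^2}{\theta(1-\theta)} .
\]
So \eqref{envelope} shows that $\pi$, $\pi^0$, $|\partial_v\pi|$ and $|\partial_v\pi^0|$ are all bounded by $C\ve^{-1/4}e^{-|z-\bar z|^2}$. Consequently,
\begin{equation}\label{tail}
\int_{|z-\bar z|>R}(1+|z-\bar z|)\big(\pi+\pi^0+|\partial_v\pi|+|\partial_v\pi^0|\big)dz\le C\ve^{4/\alpha}.
\end{equation}
On $|z-\bar z|\le2R$, all increments are at most $3R$, and $|a(\theta,z)-b|\le C\ve R$. In \eqref{param} and Lemma \ref{dipole}, the errors divided by $g_b$ are therefore of size $\ve R^ke^{k\eta R^2}$. With \eqref{cancel}, this gives
\begin{equation}\label{bulk}
|\pi-\pi^0|+|\partial_v\pi-\partial_v\pi^0|\le C\sqrt\ve\,\pi^0\qquad\text{on }|z-\bar z|\le2R .
\end{equation}

Let $\psi=\chi\phi$, where $0\le\chi\le1$, $|\nabla\chi|\le1$, $\chi=1$ on $|z-\bar z|\le R$, and $\chi=0$ on $|z-\bar z|\ge2R$. By \eqref{tail}, replacing $\phi$ by $\psi$ on the left sides of \eqref{br1} and \eqref{br2} costs $C\ve^{4/\alpha}\|\phi\|_\infty$. By \eqref{tail} and \eqref{bulk},
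\[
\int|\nabla\psi|\pi^0\le(1+C\sqrt\ve)\int|\nabla\phi|\pi+C\ve^{4/\alpha}\|\phi\|_\infty .
\]
For the Gaussian bridge,
\[
\int\psi\,\partial_v\pi^0=\big((1-\theta)v_0+\theta v_1\big)\cdot\int\nabla\psi\,\pi^0,
\]
and the vector in front has norm at most one. The difference $\partial_v\pi-\partial_v\pi^0$ has integral zero, so we may subtract $\bar\psi=\int\psi\pi^0$ when we integrate $\psi$ against it. Then \eqref{bulk}, \eqref{tail} and the Gaussian $L^1$ Poincar\'e inequality $\int|\psi-\bar\psi|\pi^0\le C\int|\nabla\psi|\pi^0$ (see \cite{Pi}) give
\[
\Big|\int\psi\,(\partial_v\pi-\partial_v\pi^0)\Big|\le C\sqrt\ve\int|\nabla\psi|\pi^0+C\ve^{4/\alpha}\|\phi\|_\infty .
\]
This proves \eqref{br1} with $\mathcal R=C\ve^{4/\alpha}$. Finally, \eqref{br2} follows from \eqref{bulk} and the identity $\int\psi(z-\bar z)\pi^0=\theta(1-\theta)\,b\int\nabla\psi\,\pi^0$.
\end{proof}

\section{Path-derivative and Integration by Parts}\label{s:ibp}

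We return to assumption (H). Fix $r<t$ and a starting point $(r,x)$. Consider a real random variable
\[
F=\phi(M_{s_1},\dots,M_{s_l},M_t),\qquad r<s_1<\dots<s_l<t .
\]
Here $\phi$ is Borel, and it is $L$-Lipschitz in its first $l$ arguments for the norm $\max_i|x_i|$. No regularity is required in the last argument. The size of the path-derivative of $F$ inside the block is
\[
|\nabla F|=\sum_{i=1}^l|\nabla_i\phi|(M_{s_1},\dots,M_{s_l},M_t)\le L .
\]
It is defined almost surely, because the vector of arguments has a density.

\begin{theorem}\label{ibp}
There are $\tau_*\in(0,1]$ and $C$, depending only on $n,\alpha,\Lambda$, with the following property. Let $\tau=t-r\le\tau_*$, $\theta\in[1/3,2/3]$, and $H=M_{r+\theta\tau}-(1-\theta)M_r-\theta M_t$. Then, under $\bbP_{r,x}$,
\[
\frac1\tau\,\big|\E[FH]\big|\le C\,\E|\nabla F|+C\tau^{\alpha/4}\big(L+\tau^{-1/2}\|F\|_{L^4}\big).
\]
\end{theorem}

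The constants do not depend on $l$. It is also essential that the first term on the right is $\E|\nabla F|$ and not $L$: it will be summed over infinitely many blocks.

\begin{proof}
\emph{Step 1: reductions.} Rescale time to $[0,1]$, and apply the map $y\mapsto\tau^{-1/2}\sigma(r,x)^{-1}(y-x)$ in space. The process now starts at $0$, we have $a(0,0)=I$, and the second condition in \eqref{near} holds with $\ve=C\tau^{\alpha/2}$. We must prove
\[
|\E FH|\le C\,\E|\nabla F|+C\sqrt\ve\,(L+\|F\|_{L^4}).
\]
Truncate $F$ at the levels $\pm\|F\|_{L^4}/\sqrt\ve$. This does not increase $|\nabla F|$ or $L$, and it changes $\E FH$ by at most $C\sqrt\ve\|F\|_{L^4}$. So it is enough to prove, for bounded $F$, that
\begin{equation}\label{goal}
|\E FH|\le C\,\E|\nabla F|+C\sqrt\ve\,\E|FH|+C\ve\|F\|_\infty ,
\end{equation}
up to an additional error $C\ve L$.

Let $\eta$ be as in Lemma \ref{bridge}. For small $\ve$, we have $|a-I|\le\eta$ on a ball of radius $c/\ve$. Compose $a(t,\cdot)$ with the projection onto this ball. The old and the new laws agree until the exit from the ball, which has probability at most $C\ve^2$. The terms in \eqref{goal} thus change by at most $C\ve(\|F\|_\infty+L)$. We may now assume \eqref{near}, and we prove \eqref{goal} without the additional error.

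Let $\Pi_0=\{0,\theta,1\}$, and obtain $\Pi_{j+1}$ from $\Pi_j$ by adding all midpoints. Three approximations preserve \eqref{goal}. First, mollify $\phi$ in all its arguments. Then $\phi$ and the $\nabla_i\phi$ converge boundedly almost everywhere, and the arguments have a density. Second, mollify $a$, and use weak convergence of the laws. Third, move the $s_i$ slightly, and use continuity of the paths. So we may assume that $\phi$ and $a$ are smooth and that all $s_i$ belong to some $\Pi_J$.

\emph{Step 2: one dyadic level.} Let $F_j=\E[F\,|\,M_s,\ s\in\Pi_j]$, viewed as a function of the values $\mathbf x=(x_s)_{s\in\Pi_j}$. Let $|\nabla F_j|$ be the sum of $|\nabla_{x_s}F_j|$ over $s\in\Pi_j\cap(0,1)$. Thus $F_J=F$. By the Markov property, the midpoints of the intervals $I$ of $\Pi_j$ are conditionally independent, with bridge densities $\pi_I$:
\[
F_j(\mathbf x)=\int F_{j+1}(\mathbf x,\mathbf z)\prod_I\pi_I(z_I)\,d\mathbf z .
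\]
Suppose that $F_{j+1}$ has weak derivatives in the interior variables, with $\E|\nabla F_{j+1}|<\infty$. Then $F_j$ has such weak derivatives too. Indeed, both terms given by the product rule are integrable in $(\mathbf x,\mathbf z)$, locally in $\mathbf x$. This follows from \eqref{envelope} and from the positivity and continuity of the density of $\mathbf x$. For a direction $v=(v_s)$ with $|v_s|\le1$ and $v_0=v_1=0$, we get
\[
\partial_vF_j=\int\partial_vF_{j+1}\prod_I\pi_I\,d\mathbf z+\sum_I\int F_{j+1}\,\partial_v\pi_I\prod_{I'\ne I}\pi_{I'}\,d\mathbf z .
\]
There are $2^{j+1}$ intervals, and their lengths lie between $2^{-j}/3$ and $2^{-j}$. After parabolic rescaling, each satisfies \eqref{near} with $\ve_j=\ve2^{-j\alpha/2}$. Apply \eqref{br1} in the variable $z_I$. Scaling back multiplies the remainder by $|I|^{-1/2}$. Take the supremum over $v$ and then the expectation:
\[
\E|\nabla F_j|\le(1+C\sqrt{\ve_j})\,\E|\nabla F_{j+1}|+C2^{3j/2}\ve_j^{4/\alpha}\|F\|_\infty .
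\]

\emph{Step 3: all levels.} We have $2^{3j/2}\ve_j^{4/\alpha}\le\ve2^{-j/2}$ and $\prod_j(1+C\sqrt{\ve_j})\le C$. Downward induction gives
\[
\E|\nabla F_0|\le C\,\E|\nabla F|+C\ve\|F\|_\infty .
\]
Now $F_0$ is a function of $(M_\theta,M_1)$, and $\E FH=\E F_0H$. Apply \eqref{br2} to $F_0(\cdot,M_1)$ and take the expectation. Since $\E|F_0H|\le\E|FH|$, we obtain \eqref{goal}.
\end{proof}

\section{BSDE with Locally Lipschitz Driver}\label{s:bsde}

\subsection{A priori estimate of $Z$}

Assume (P) and (Lip). Given a grid $0=T_0<\dots<T_l=T$, let $\omega_t=(M_{T_1},\dots,M_{T_i})$ for $t\in[T_i,T_{i+1})$, and let $\omega_T$ list all $l$ values. We call the data \emph{regular} if $\xi$ is a smooth function of $\omega_T$, and $f$ is, on each grid interval, a smooth function of $(t,M_t,\omega_t,y,z)$.

All data are limits of regular data. Replace the path by its linear interpolation, stopped at the last grid time, and mollify. This preserves (Lip), and preserves (P) up to a factor $2$ in $D$. The solutions converge in $L^2$ by stability and dominated convergence. Hence a bound on $Z$ that does not depend on the grid or on the mollification extends to general data.

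For regular data, $Y_t=u(t,M_t,\omega_t)$ and $Z_t=\nabla_xu(t,M_t,\omega_t)$. On $[T_i,T_{i+1})$ the function $u$ solves
\begin{equation}\label{pde}
\partial_tu+\tfrac12a:D_x^2u+f(t,x,\omega,u,\nabla_xu)=0,\qquad u(T_{i+1}-,x,\omega)=u\big(T_{i+1},x,(\omega,x)\big),
\end{equation}
and $u(T,x,\omega)=\xi(\omega)$. Let us recall why. The Gaussian bound on $\nabla_xp$ shows that the transition operator over time $\tau$ maps $\phi$ to a function with gradient at most $C\min({\rm Lip}\,\phi,\|\phi\|_\infty\tau^{-1/2})$. So on each interval a contraction argument gives a solution that is Lipschitz in $x$, and Schauder theory makes it $C^{1,2}$. It is Lipschitz in $\omega$ by the stability estimate for BSDEs, so the next terminal value is Lipschitz again. In particular $N:=\|Z\|_\infty$ is finite, although this argument gives a bound that depends on the grid.

The dependence on the stored values $\omega$ is better, because changing them does not change the future of $M$. Let $L\ge D$ be a Lipschitz constant of $u(t,x,\cdot)$ for the maximum norm, uniform in $(t,x)$. The usual $L^2$ estimate, and Girsanov's theorem when $d=1$, allow us to take
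\begin{equation}\label{L}
L=CDe^{C(1+C_y+C_z^2)T},\qquad\text{and}\qquad L=CDe^{C(1+C_y)T}\ \text{ if }d=1 .
\end{equation}
Put $V_t(\tau)=(\E_t|Y_{t+\tau}-\E_tY_{t+\tau}|^2)^{1/2}$.

\begin{proposition}\label{apriori}
Let the data be regular. For almost every $t$, and for every $\tau\le\tau_*\wedge(T-t)$ with $(1+C_y+C_z^2)\tau\le1$,
\[
|Z_t|\le C_1\Big(\tau^{-1/2}V_t(\tau)+L+\big(\tau^{\alpha/4}+C_z\sqrt\tau\big)N\Big)\quad\text{a.s.},
\]
where $C_1$ depends only on $n,d,\alpha,\Lambda$.
\end{proposition}

\begin{proof}
Put $t_k=t+2^{-k}\tau$, $\delta_k=t_k-t_{k+1}$, $\Delta_k=M_{t_k}-M_{t_{k+1}}$, and
\[
\zeta_k=\frac1{\delta_k}\,\E_t\int_{t_{k+1}}^{t_k}Z_s\,a(s,M_s)\,ds .
\]
If $t$ is a Lebesgue point of $s\mapsto Z_sa(s,M_s)\in L^1(\bbP)$, then $\zeta_k\to Z_ta(t,M_t)$ in $L^1$. Along the solution, $|f|\le f_*:=D+C_zN$. Multiplying the equation on $[t_1,t_0]$ by $\Delta_0^*$ gives
\begin{equation}\label{zeta0}
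|\zeta_0|\le C\tau^{-1/2}V_t(\tau)+Cf_*\sqrt\tau .
\end{equation}

\emph{Step 1: one block.} For $k\ge1$, consider the block $I_k=(t_{k+1},t_{k-1})$, and set
\[
F=Y_{t_{k-1}}-Y_{t_{k+1}},\qquad H=\tfrac23\Delta_k-\tfrac13\Delta_{k-1}.
\]
This is the $H$ of Theorem \ref{ibp} with $\theta=1/3$. Since $\delta_{k-1}=2\delta_k$, the BSDE gives
\[
\E_t[FH^*]=\tfrac23\delta_k(\zeta_k-\zeta_{k-1})+O(f_*\delta_k^{3/2}).
\]
Conditionally on $\cF_{t_{k+1}}$, the $L^4$ norm of $F$ is at most $C(N\sqrt{\delta_k}+f_*\delta_k)\le C(L+N)\sqrt{\delta_k}$. Moreover, each component of $F$ is a functional of the type considered in Section \ref{s:ibp}. For $s\ge T_i$, write $U^i_s=\nabla_iu(s,M_s,\omega_s)$ for the derivative in the stored value $M_{T_i}$. Theorem \ref{ibp} yields
\begin{equation}\label{block}
|\zeta_k-\zeta_{k-1}|\le C\,\E_t\sum_{i:\,T_i\in I_k}|U^i_{t_{k-1}}|+C\delta_k^{\alpha/4}(L+N)+Cf_*\sqrt{\delta_k}.
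\end{equation}

\emph{Step 2: summing the path-derivatives.} Shifting the $i$th stored value changes the data on $[T_i,T]$ but not the driving martingale. By differentiation of a BSDE in a parameter \cite[Proposition 2.4]{EPQ}, $U^i$ solves the linearized BSDE with source $\nabla_if$, which we set to zero before $T_i$. The linear coefficients are the same for all $i$.

Let $\Gamma$ be the $d\times d$ fundamental matrix of this linear equation, with $\Gamma_t=I$. It solves $d\Gamma=\Gamma(A\,ds+\sum_jB_jdW^j)$ with $|A|\le CC_y$ and $|B_j|\le CC_z$. For $t\vee T_i\le s\le t_0$,
\[
U^i_s=\E_s\Big[\Gamma_s^{-1}\Gamma_{t_0}U^i_{t_0}+\int_s^{t_0}\Gamma_s^{-1}\Gamma_r\,\nabla_if\,dr\Big].
\]
Let $\bar\Gamma=\sup_{s,r\in[t,t_0]}|\Gamma_s^{-1}\Gamma_r|$. Since $(C_y+C_z^2)\tau\le1$, we have $\E_t\bar\Gamma\le C$. Each $T_i$ lies in at most two blocks. Therefore
\[
\sum_{k\ge1}\E_t\sum_{i:\,T_i\in I_k}|U^i_{t_{k-1}}|\le2\,\E_t\Big[\bar\Gamma\sum_{i:\,T_i<t_0}\Big(|U^i_{t_0}|+\int_t^{t_0}|\nabla_if|\,dr\Big)\Big]\le CL .
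\]
The last step uses the Lipschitz bounds in the maximum norm, which give $\sum_i|U^i_{t_0}|\le CL$ and $\sum_i|\nabla_if|\le CD$.

Sum \eqref{block} over $k$ and add \eqref{zeta0}. The claim follows because $a$ is uniformly elliptic.
\end{proof}

\begin{theorem}\label{main}
Assume {\rm(H)}, {\rm(P)} and {\rm(Lip)}. There is a constant $C_*=C_*(n,d,\alpha,\Lambda)$ such that the solution of \eqref{bsde} satisfies
\[
|Z_t|\le C_*D\exp\big(C_*(1+C_y+C_z^2)T\big).
\]
\end{theorem}

\begin{proof}
We may assume that the data are regular. Let $L$ be the first constant in \eqref{L}. Apply the $L^2$ estimate on $[t,T]$ to $Y-\xi(M_{[0,t]})$. Since $|f|\le D+C_z|z|$ and $\E_t|\xi(M_{[0,T]})-\xi(M_{[0,t]})|^2\le CD^2(T-t)$, we get, after enlarging the constant in $L$,
\[
V_t(\tau)\le L\sqrt{T-t}\qquad\text{for all }\tau\le T-t .
\]
Put $\tau_1=c/(1+C_y+C_z^2)$, with $c\le\tau_*$ so small that $C_1(\tau_1^{\alpha/4}+C_z\sqrt{\tau_1})\le1/2$. Proposition \ref{apriori} with $\tau=\tau_1\wedge(T-t)$ gives
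\[
N\le C_1L\big(2+\sqrt{T/\tau_1}\big)+N/2 .
\]
As $N$ is finite, this proves the theorem.
\end{proof}

\begin{corollary}\label{wass}
Under {\rm(H)}, for all $x,x'\in\R^n$ there is a coupling $(X,X')$ of $\bbP_{0,x}$ and $\bbP_{0,x'}$ such that
\[
\E\sup_{t\le T}|X_t-X_t'|\le Ce^{CT}|x-x'| .
\]
\end{corollary}

\begin{proof}
By Kantorovich--Rubinstein duality, it suffices to bound $\E_{0,x}\xi-\E_{0,x'}\xi$ for real $1$-Lipschitz $\xi$. By approximation, we may take $\xi$ to be a smooth function of $(M_{T_1},\dots,M_{T_l})$ with $T_1>0$. Let $u(t,x)=\E_{t,x}\xi$ for $t<T_1$. Theorem \ref{main} with $f=0$ and the positivity of $p$ give $|\nabla u(t,\cdot)|\le Ce^{CT}$ for $0<t<T_1$. Let $t\downarrow0$.
\end{proof}

\subsection{Existence and uniqueness when $d\ge1$ and $T$ is small}

For $R>0$, let $f_R$ be the driver $f$ with $z$ replaced by $Rz/(|z|\vee R)$.

\begin{theorem}\label{small}
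Assume {\rm(H)}, {\rm(P)} and
\begin{itemize}
\item[{\rm(Loc)}] for some nondecreasing $\rho:\R_+\to\R_+$,
\[
|f(t,x,\gamma,y,z)-f(t,x,\gamma,y',z')|\le\rho(|z|\vee|z'|)\,(|y-y'|+|z-z'|).
\]
\end{itemize}
Suppose that $C_*D\exp(C_*(1+\rho(R))^2T)\le R$ for some $R$. This holds with $R=2C_*D$ when $T$ is small. Then \eqref{bsde} has exactly one solution with bounded $Z$, and $|Z|\le R$.
\end{theorem}

\begin{proof}
The driver $f_R$ satisfies (Lip) with $C_y=C_z=\rho(R)$. By Theorem \ref{main}, its solution has $|Z|\le R$, so it solves \eqref{bsde}. Any two solutions with bounded $Z$ solve the same Lipschitz equation with driver $f_{R'}$, for $R'$ large, and therefore coincide.
\end{proof}

\subsection{Existence and uniqueness when $d=1$}

\begin{theorem}\label{scalar}
Let $d=1$ and let $T$ be arbitrary. Assume {\rm(H)}, {\rm(P)}, $|\xi|\le D$, and
\begin{itemize}
\item[{\rm(Loc')}] with $w=1+|z|\vee|z'|$,
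\[
|f(t,x,\gamma,y,z)-f(t,x',\gamma,y',z')|\le D\big(|y-y'|+w^{1+\alpha}|z-z'|+w^{2+\alpha}|x-x'|^\alpha\big).
\]
\end{itemize}
Then \eqref{bsde} has exactly one solution with bounded $Z$.
\end{theorem}

No convexity or coercivity is assumed. A driver of the form \eqref{namform} satisfies (Loc') if $f_0$ is Lipschitz in $y$, is bounded at $z=0$, and satisfies $|\nabla_zf_0|\le C(1+|z|)^{1+\alpha}$.

In this subsection, constants may also depend on $D$ and $T$. Truncation in $z$ and regularization preserve (Loc') up to a constant factor. We need a modulus of continuity that does not depend on the truncation.

\begin{lemma}\label{holder}
Let the data be regular and satisfy {\rm(Lip)} and the assumptions of Theorem \ref{scalar}. Then
\[
|u(t,x,\omega)-u(t,x',\omega)|\le C|x-x'|^{3/4},
\]
where $C$ depends neither on the grid nor on $C_z$.
\end{lemma}

\begin{proof}
We use the Ishii--Lions method, with a barrier that also records the distance between the stored values. By Girsanov's theorem $|u|\le C$, and by \eqref{L} we have $L\le C$.

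\emph{The barrier.} Define $\psi(\varsigma)=\varsigma^{3/4}$ for $\varsigma\ge1$, and continue it to $[0,1]$ by
\[
\psi'(\varsigma)=\tfrac34\exp\big((1-\varsigma^\alpha)/4\alpha\big).
\]
Then $\psi$ is increasing, concave and $C^2$ on $(0,\infty)$. Since $\psi'(\varsigma)<\frac34\varsigma^{-1/4}$ on $(0,1)$, we have $\psi(0)>0$. Put $\varphi(r,s)=s^{3/4}\psi(r/s)$ and $\varphi(r,0)=r^{3/4}$. Then
\begin{equation}\label{store}
\varphi(r,r\vee s)=\varphi(r,s),\qquad\psi(0)(r\vee s)^{3/4}\le\varphi(r,s)\le(r\vee s)^{3/4}.
\end{equation}
For $0<r\le1$ and $s\le1$, we also have $\varphi_r\ge3/4$, $r\varphi_r\le\varphi$ and $-\varphi_{rr}\ge\frac14r^{\alpha-1}\varphi_r$.

For parameters $\mu,\lambda,K\ge1$ with $\lambda\ge e^{\mu T}$, let
\[
\Phi(t,r,s)=e^{\mu(T-t)}\lambda^{-1}\log\big(1+K\varphi(r,s)\big).
\]
In the same range of $(r,s)$,
\begin{equation}\label{Phi}
\Phi_r\ge\frac{3}{8\lambda},\qquad r\Phi_r\le1,\qquad-\Phi_{rr}\ge\tfrac14r^{\alpha-1}\Phi_r+\lambda e^{-\mu T}\Phi_r^2 .
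\end{equation}
We will choose $\mu$, then $\lambda$, then $r_0\le1$, and finally $K$. We claim that
\begin{equation}\label{claim}
\bar u:=u(t,x,\omega)-u(t,x',\omega')\le\Phi(t,r,s),\qquad r=|x-x'|,\quad s=\max_i|\omega_i-\omega_i'| .
\end{equation}
The case $s=0$ is the lemma.

By concavity of the logarithm, $\Phi\ge\lambda^{-1}\log(1+K\psi(0))\min(1,r\vee s)$. So for $K$ large, \eqref{claim} holds when $t=T$, when $r=0$, when $r\ge r_0$, and when $s\ge1$. We may also assume $\Phi\ge s$ for $s\le1$. By \eqref{store} and \eqref{pde}, the claim at time $T_{i+1}$ implies the claim at time $T_{i+1}-$. It remains to propagate it through one grid interval, with $\omega,\omega'$ fixed.

\emph{The maximum point.} Suppose the claim fails on that interval. For small $\epsilon>0$, the function
\[
e^{-\mu(T-t)}(\bar u-\Phi)-\epsilon\sqrt{1+|x|^2}
\]
then attains a positive maximum, which stays bounded away from zero as $\epsilon\downarrow0$. At the maximum point, $t<T_{i+1}$, $0<r<r_0$ and $s<1$. Moreover $\mu\bar u\le-\partial_t\bar u$. With $e=(x-x')/r$, the gradients of $u$ at $x$ and at $x'$ equal $\Phi_re+O(\epsilon)$.

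Write $\sigma,\sigma'$ for the volatilities at $x,x'$. Let $Q$ be the reflection across the hyperplane orthogonal to $\sigma'^{-1}e$, and put $E=\sigma-\sigma'Q$. Then $(I-ee^*)E=(I-ee^*)(\sigma-\sigma')$, and $|e^*E|\ge c$ if $r_0$ is small. Test the second order condition on the pairs of columns of $(\sigma,\sigma'Q)$. This gives
\begin{align*}
a(t,x):D^2u(t,x,\omega)-a(t,x'):D^2u(t,x',\omega')&\le\Phi_{rr}|e^*E|^2+\frac{\Phi_r}{r}|(I-ee^*)E|^2+O(\epsilon)\\
&\le c\,\Phi_{rr}+Cr^{2\alpha-1}\Phi_r+O(\epsilon).
\end{align*}
Subtract the two equations \eqref{pde}, and use (P) and (Loc'). Condition (Lip) is used only to control the $O(\epsilon)$ mismatch of the gradients. We obtain
\[
\mu\bar u\le c\,\Phi_{rr}+C_2\big(r^{2\alpha-1}\Phi_r+r^\alpha+r^\alpha\Phi_r^{2+\alpha}+\bar u+s\big)+O(\epsilon),
\]
where $c$ and $C_2$ do not depend on $\mu,\lambda,K$. Take $\mu=2C_2+1$. By \eqref{Phi}, $r^\alpha\Phi_r^{2+\alpha}\le\Phi_r^2$, so $c\,\Phi_{rr}$ absorbs this term once $\lambda$ is large. It also absorbs $r^{2\alpha-1}\Phi_r+r^\alpha$ once $r_0$ is small. Since $s\le\Phi<\bar u$, we are left with $\bar u\le O(\epsilon)$. This is a contradiction for small $\epsilon$.
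\end{proof}

\begin{proof}[Proof of Theorem \ref{scalar}]
Let $R\ge1$, and consider regular approximations of $(\xi,f_R)$. They satisfy (Lip) with $C_y\le C$ and $C_z\le CR^{1+\alpha}$, and $L\le C$ by \eqref{L}. Compare $Y_{t+\tau}$ with the value of $u(t+\tau,\cdot,\cdot)$ on the path stopped at $t$. Lemma \ref{holder} gives $V_t(\tau)\le C\tau^{3/8}$. Also $V_t(T-t)\le C\sqrt{T-t}$, because $\xi$ is Lipschitz.

Apply Proposition \ref{apriori} with $\tau=(cR^{-2-2\alpha})\wedge(T-t)$ and $c$ small. It gives
\[
N\le C+CR^{(1+\alpha)/4}+N/2 .
\]
So $N\le C\sqrt R$, with $C$ independent of $R$. This bound passes to the solution with data $(\xi,f_R)$. For $R$ large, that solution has $|Z|\le R$ and solves \eqref{bsde}. Uniqueness follows as in Theorem \ref{small}.
\end{proof}

\subsection{Explosion of solution above the exponent $2+\alpha$}

The next example has the form \eqref{namform}, with $f_0$ depending on $z$ only. The test function argument is of a kind that is standard for gradient blow-up; see Souplet (2002, \cite{So}).

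\begin{proposition}\label{explode}
Let $q>2+\alpha$, $n=2$, $d=1$, and let $T>0$ be arbitrary. Put
\[
h(x)=\tfrac12\,{\rm sign}(x)(|x|\wedge1)^\alpha,\qquad\sigma(x_1,x_2)=\begin{pmatrix}1&h(x_1)\\h(x_1)&1\end{pmatrix},\qquad f_0(z)=|z|^{q-2}z_1z_2 .
\]
For $K$ large, the BSDE with driver \eqref{namform} and $\xi=K\tanh M_T^1$ has no solution with bounded $Z$.
\end{proposition}

\begin{proof}
Suppose there is a solution with $|Z|\le R$. It also solves the equation in which $f_0$ is truncated at $R$. For $z=(v,0)$ we have $|zm|=|v|/\sqrt2$ and $\tr a\,f_0(zm)=2^{1-q/2}h|v|^q$. Hence the solution is $Y=u(t,M^1_t)$, $Z=(u_x,0)$, where $u$ is the classical solution of
\[
u_t+\tfrac12(1+h^2)u_{xx}+2^{1-q/2}h\,(|u_x|\wedge\sqrt2R)^q=0,\qquad u(T,x)=K\tanh x .
\]
By uniqueness, $u$ is odd in $x$. By the positivity of the density, $|u_x|\le R$ for $0<t<T$, so the truncation is inactive. Let $\chi(x)=x(1-x)$, and put
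\[
y(t)=\int_0^1\frac{u\chi}{1+h^2}\,dx,\qquad J(t)=\int_0^1x^\alpha\chi\,|u_x|^q\,dx .
\]
Since $q>2+\alpha$, the function $(x^\alpha\chi)^{-1/(q-1)}$ is integrable on $(0,1)$. H\"older's inequality gives $\int_0^1|u_x|\le CJ^{1/q}$. As $u(t,0)=0$, also $|y|\le CJ^{1/q}$. Integrating by parts once, we find
\[
-y'\ge cJ-CJ^{1/q}\ge c'|y|^q-C',
\]
with constants independent of $K$ and $R$. Since $y(T)$ is a positive multiple of $K$, for large $K$ the function $y$ explodes backward in time within $(T/2,T)$. This is impossible.
\end{proof}

\subsection{Unbounded $Z$ when the volatility is only continuous}\label{s:cont}

For continuous elliptic coefficients, interior gradient estimates still bound the hedge of a Lipschitz function of $M_T$. This fails for path-dependent claims. We use nearly singular transition laws, in the spirit of Fabes and Kenig (1981, \cite{FK}).

\begin{proposition}\label{cont}
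Let $n=d=1$. There are a continuous function $a:[0,T]\times\R\to[1/2,2]$ and a bounded Lipschitz functional $\xi$ such that the integrand in $\xi(M_{[0,T]})=\E\xi+\int_0^TZ\,dM$ is unbounded.
\end{proposition}

\begin{proof}
\emph{Step 1: concentrating a periodic density.} Let $\langle\cdot\rangle$ denote the mean over a period. Fix small $\epsilon,\delta>0$. We construct a smooth periodic coefficient on some time interval, with $|a-1|\le C\epsilon$ and $a=1$ near both ends. The solution of $\varrho_t=\frac12(a\varrho)_{xx}$ that starts from $1$ will end with $\langle\sqrt\varrho\rangle\le\delta$.

Start from a positive trigonometric polynomial $\varrho_0$. Let $\bar\varrho$ and $w$ solve $v_t=\frac12v_{xx}$ with initial values $\varrho_0$ and $\varrho_0\cos kx$, for a large integer $k$. Let $\vartheta:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. On $[0,k^{-2}]$, set
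\[
\varrho=\bar\varrho+\epsilon\,\vartheta(k^2t)\,w,\qquad a=1+2\epsilon\,\vartheta'(k^2t)\,k^2(\partial_x^{-2}w)/\varrho .
\]
Then $\varrho_t=\frac12(a\varrho)_{xx}$. As $k\to\infty$, we have uniformly
\[
\bar\varrho=\varrho_0+o(1),\qquad w=e^{-k^2t/2}\varrho_0\cos kx+o(1),\qquad k^2\partial_x^{-2}w=-w+o(1).
\]
So $|a-1|\le C\epsilon$ for large $k$. The final density is again a positive trigonometric polynomial. Its value of $\langle\sqrt\varrho\rangle$ tends to $\langle\sqrt{\varrho_0}\rangle\,\langle(1+\epsilon e^{-1/2}\cos)^{1/2}\rangle$, and the second factor is less than one. Finitely many repetitions complete the construction.

For the final density, take a smooth periodic $\chi$ with values in $[0,1]$, equal to $0$ where $\varrho\le1$ and to $1$ where $\varrho\ge2$. Then $\langle\chi\rangle\le\delta$ and $\langle(1-\chi)\varrho\rangle\le\sqrt2\,\delta$. By parabolic scaling, the period and the time interval can be made as short as we like.

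\emph{Step 2: the model and the claim.} Fix a small $\delta$ and small numbers $\epsilon_k\downarrow0$. We choose times $T=t_1>t_2>\cdots$ inductively. Given $t_k$, put a coefficient from Step 1, with parameters $\epsilon_k$ and $\delta2^{-k}$, on an interval that ends at $t_k$ and has length at most $t_k/4$. Take its period to be at most $\sqrt{t_k}$, and so short that a Brownian motion run for time $t_k/4$ has density at most $2$ modulo the period, relative to the uniform law. Let $\chi_k$ be the corresponding function, and put
\[
\phi_k(x)=\int_0^x(1-\chi_k(y))\,1_{\{|y|\le\sqrt{t_k}/\delta\}}\,dy .
\]
Then choose $t_{k+1}\le t_k/8$ with $2\sqrt{t_{k+1}}/\delta\le\min(\sqrt{t_k},\,2^{-k}/\|\chi_k'\|_\infty)$. At all remaining times let $a=1$. The coefficient is continuous, and it is smooth for $t>0$. By construction,
\begin{equation}\label{concentrate}
\E_{t_k/2}\big[1-\chi_k(M_{t_k})\big]\le3\delta2^{-k},\qquad|\phi_k(x)-x|\le\delta\big(|x|+\sqrt{t_k}+x^2/\sqrt{t_k}\big).
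\end{equation}
The first bound holds from any starting point. Define
\[
\xi=\sum_{k\ge1}\xi_k,\qquad\xi_k=\phi_k(M_{t_k})\prod_{j<k}\chi_j(M_{t_j}).
\]
We have $\sum_{j>k}\|\phi_j\|_\infty\le2\sqrt{t_{k+1}}/\delta$. So $\xi$ is bounded, and its Lipschitz constant is at most
\[
\sup\sum_k(1-\chi_k)\prod_{j<k}\chi_j+\sum_k\|\chi_k'\|_\infty\sum_{j>k}\|\phi_j\|_\infty\le2 .
\]

\emph{Step 3: the hedge.} For $t\le t_k/2$, let $u_k(t,x)=\E_{t,x}\xi_k$ and $v_k(t,x)=\E_{t,x}\prod_{j\le k}\chi_j(M_{t_j})$. The functions $u_k-x$ and $v_k$ solve the backward Kolmogorov equation. By \eqref{concentrate}, $|u_k-x|\le C\delta\sqrt{t_k}$ for $|x|\le2\sqrt{t_k}$. Since $|a-1|$ is small, the interior $W^{1,2}_4$ estimate holds with an absolute constant. For small $\delta$, it gives
\[
\partial_xu_k\ge\tfrac12,\qquad|\partial_xv_k|\le C/\sqrt{t_k}\qquad\text{on }(0,t_k/4]\times[-\sqrt{t_k},\sqrt{t_k}].
\]
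For $t\in(t_{k+1},t_k/4)$ we have $\E_t\xi=\sum_{j\le k}u_j(t,M_t)+Xv_k(t,M_t)$, where $X$ is $\cF_{t_{k+1}}$-measurable and $|X|\le\sqrt{t_k}$. Hence $Z_t\ge k/2-C$ on $\{|M_t|\le\sqrt{t_k}\}$, an event of positive probability.
\end{proof}

In both examples $M$ has bounded bracket and the representation property, and the data satisfy the conditions of \cite{Nam}. Thus Proposition \ref{cont} contradicts Theorem 5.1 there, and Proposition \ref{explode} contradicts Theorem 5.8.

\section{Application to Optimal Portfolio Selection}\label{s:app}

Let the returns of $n$ assets be $dM_t+\theta\,dt$, where $\theta\in\R^n$ and $M$ satisfies (H). Holding the amounts $\Delta\in\R^{1\times n}$ costs $\kappa(\Delta)$ per unit of time. The function $\kappa$ takes values in $[0,\infty]$, is lower semicontinuous, and is not identically infinite. This covers closed constraints, and also the diversification and information costs of \cite{Nam}. A strategy is a predictable process $\Delta$ such that $\Delta$ and $\kappa(\Delta)$ are bounded. Its wealth is
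\[
X^\Delta_t=x_0+\int_0^t\Delta_s\,dM_s+\int_0^t\big(\Delta_s\theta-\kappa(\Delta_s)\big)ds .
\]

\begin{corollary}
For every bounded Lipschitz liability $\xi$, the supremum of $\E[-\exp(\xi(M_{[0,T]})-X_T^\Delta)]$ is attained by a bounded strategy.
\end{corollary}

\begin{proof}
We use the martingale method of Hu et al.\ (2005, \cite{HIM}). Put
\[
G(t,x,z,\Delta)=\tfrac12|(\Delta-z)\sigma(t,x)|^2-\Delta\theta+\kappa(\Delta),\qquad f(t,x,z)=\min_\Delta G(t,x,z,\Delta).
\]
Comparison with one fixed point at which $\kappa$ is finite shows that every minimizer satisfies $|\Delta|^2+\kappa(\Delta)\le C(1+|z|^2)$. It follows that $f$ satisfies (P) and (Loc'). By Theorem \ref{scalar}, the BSDE has a solution with bounded $Z$. A measurable selection of minimizers at $(t,M_t,Z_t)$ is therefore a strategy $\bar\Delta$. For any strategy $\Delta$,
\[
-e^{Y_t-X_t^\Delta}=-e^{Y_0-x_0}\,\mathcal E\Big(\int(Z-\Delta)\,dM\Big)_t\exp\Big(\int_0^t\big(G(s,M_s,Z_s,\Delta_s)-f(s,M_s,Z_s)\big)ds\Big).
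\]
The stochastic exponential is a martingale, since its integrand is bounded. So the expected utility is at most $-e^{Y_0-x_0}$, with equality for $\bar\Delta$.
\end{proof}

\end{document}
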